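\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Fgpl}{F_{\gamma,p,\lambda}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\parag}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Optimal Gamma-liminf estimates for a class of non-local functionals: the role of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Gamma-limit of the non-local functionals of Brezis, Seeger, Van Schaftingen and Yung, which depend on two exponents $p\geq 1$ and $\gamma>0$. For every $p>1$ and every large enough $\gamma$, we prove that it coincides with the pointwise limit if and only if the space dimension is at least three. We also find the exact order of the optimal constant as $\gamma\to+\infty$, for every $p\geq 1$ and in every dimension.

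The main step is a comparison with a convex functional, in which the error is controlled by Fourier analysis.

\medskip
\noindent{\bf MSC2020:} 49J45, 26D10, 46E35, 26B30, 42B20.
\end{abstract}

\section{Introduction}

This paper concerns the best constant in a Gamma-liminf estimate by M.~Gobbino and N.~Picenni~\cite{GP}.

Given an open set $\Omega\subseteq\R^N$ and real numbers $\gamma>0$, $p\geq 1$, $\lambda>0$, we call a pair $(x,y)\in\Omega^2$ \emph{visible} for a function $u$ if $|u(y)-u(x)|>\lambda|y-x|^{1+\gamma/p}$, and we set
\[
\Fgpl(u,\Omega):=\lambda^p\iint_{\{\text{visible pairs}\}}|y-x|^{\gamma-N}\,dx\,dy .
\]
These functionals come from~\cite{BVY} for $\gamma=N$, and from~\cite{BSVY} in general. Their local counterpart $F_p(u,\Omega)$ is $\|\nabla u\|_{L^p(\Omega)}^p$ if $p>1$, and $|Du|(\Omega)$ if $p=1$. It is $+\infty$ when the gradient of $u\in L^1_\loc(\Omega)$ is not in $L^p$, or not a finite measure, respectively. Let
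\[
C_{N,p}:=\int_{\s^{N-1}}|\sigma_1|^p\,d\sigma .
\]
We denote by $\kappa(N,\gamma,p)$ the largest constant such that
\begin{equation}\label{defn:kappa}
\liminf_{\lambda\to+\infty}\Fgpl(u_\lambda,\Omega)\geq C_{N,p}\cdot\kappa(N,\gamma,p)\cdot F_p(u,\Omega)
\end{equation}
for every open set $\Omega\subseteq\R^N$ and every family $u_\lambda\to u$ in $L^1_\loc(\Omega)$.

\parag{Previous literature}

The following facts are known.
\begin{itemize}
\item (Pointwise convergence) If $\nabla u\in L^p(\R^N)$, then by~\cite[Theorem~1.1]{BSVY}
\begin{equation}\label{pointwise}
\lim_{\lambda\to+\infty}\Fgpl(u,\R^N)=\frac{C_{N,p}}{\gamma}\cdot F_p(u,\R^N).
\end{equation}
A direct computation gives the same constant for a linear function in a cube, so that $\kappa\leq 1/\gamma$. When $p=1$, jumps have the smaller coefficient $1/(\gamma+1)$ (see~\cite{BSVY,P24}), so that $\kappa(N,\gamma,1)\leq 1/(\gamma+1)$.

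\item (Gamma-liminf estimate) The main result of~\cite{GP} is that
\begin{equation}\label{est:GP}
\kappa(N,\gamma,p)\geq\frac{\log 2}{2^{\gamma+1}-1}.
\end{equation}

\item (Existence of the Gamma-limit) Lin, Yang, Yang, Yuan and Zhang~\cite{L1,L2} proved that, in $\R^N$ and in bounded Lipschitz domains, the Gamma-limit is $C^{\mathrm{cell}}_{N,p,\gamma}F_p$. Here $C^{\mathrm{cell}}_{N,p,\gamma}$ is defined implicitly, as the least asymptotic energy of sequences converging in $L^p$ to a coordinate function in the unit cube. For $p=1$ and the stronger area-strict convergence, the Gamma-limit was computed in~\cite{LL}.
\end{itemize}

The authors of~\cite{GP} asked for an improvement of (\ref{est:GP}), and whether the Gamma-limit is the (relaxed) pointwise limit, or is strictly smaller, as it is for $\gamma=-p$ (see~\cite{Nguyen,AGMP}). The recent paper~\cite{P26} lists this question as open, with (\ref{est:GP}) as the available lower bound.

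\parag{Our contribution}

It turns out that both alternatives occur. Our main result gives the optimal constant from dimension three on.

\begin{thm}[Optimal constant]\label{thm:main}
For every $p>1$ there exists $\gamma_0(p)$ such that
\[
\kappa(N,\gamma,p)=\frac1\gamma\qquad\forall N\geq 3,\quad\forall\gamma\geq\gamma_0(p).
\]
In particular, thanks to (\ref{pointwise}), in this range
\[
\Gamma\mbox{--}\lim_{\lambda\to+\infty}\Fgpl(u,\R^N)=\frac{C_{N,p}}{\gamma}\cdot F_p(u,\R^N)\qquad\forall u\in L^1_\loc(\R^N).
\]
\end{thm}

The restriction on $N$ is sharp, and some restriction on $\gamma$ is necessary.

\begin{thm}[Gap]\label{thm:gap}
Let $p>1$ and $\gamma>0$. If either $N\leq 2$ or $\gamma<2p/(p-1)$, then $\kappa(N,\gamma,p)<1/\gamma$.
\end{thm}

Finally, for all $N$ and $p$ we replace the exponential decay in (\ref{est:GP}) by the true one.

\begin{thm}[Sharp order]\label{thm:order}
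There exist positive constants $c_p$, depending only on $p$, and positive absolute constants $c$, $C$, such that
\begin{align}
\frac{c_p}{\gamma}&\leq\kappa(N,\gamma,p)\leq\frac1\gamma &&\text{if } p>1,\ N\geq 1,\ \gamma\geq 2,\label{ord1}\\
\frac{1}{4(\gamma+1)}&\leq\kappa(N,\gamma,1)\leq\frac1{\gamma+1} &&\text{if } N\geq 2,\ \gamma>0,\label{ord2}\\
\frac{c}{\gamma\log\gamma}&\leq\kappa(1,\gamma,1)\leq\frac{C}{\gamma\log\gamma} &&\text{if } \gamma\geq 2.\label{ord3}
\end{align}
\end{thm}

\begin{rmk}[Consequences for the Gamma-limit]
Our proofs do not use~\cite{L1,L2}. However, the three theorems hold also with $C^{\mathrm{cell}}_{N,p,\gamma}/C_{N,p}$ in place of $\kappa$. Indeed, this number is at least $\kappa$ by definition, and our new upper bounds come from families that converge uniformly to linear functions in a cube.

For the original functionals of~\cite{BVY}, namely for $\gamma=N$, and a fixed $p>1$, the Gamma-limit is therefore the pointwise limit in all large dimensions, and is strictly smaller if $N<2p/(p-1)$. By (\ref{ord3}), for $N=p=1$ and large $\gamma$ it is strictly smaller than the relaxed pointwise limit.
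\end{rmk}

\begin{rmk}[What remains open]
We have not computed $\gamma_0(p)$, and we do not decide whether there is a gap when $N\geq3$ and $2p/(p-1)\leq\gamma<\gamma_0(p)$. The exact value of $\kappa$ is also left open for $p=1$, and in the cases of Theorem~\ref{thm:gap}.
\end{rmk}

\parag{Overview of the technique}

The estimates in~\cite{GP,AGMP} are obtained on one-dimensional slices. By Theorem~\ref{thm:gap}, no argument of this kind can prove Theorem~\ref{thm:main}. We use three-dimensional slices instead, and we show that in $\R^3$ linear functions minimize the energy with respect to compactly supported perturbations.

When $\gamma$ is large, increments of very different sizes become visible at almost the same distance. If this distance were constant, the layer cake formula would turn the energy into a convex functional. We prove that convexity gives a quantitative gain, and that the error due to the variation of the distance is smaller than the gain. The error contains the derivative of a spherical mean with respect to its radius, and this operator is bounded in $L^2$ exactly when $N\geq 3$. In lower dimension it is unbounded, and a resonant oscillation lowers the energy.

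\parag{Structure of the paper}

Section~\ref{sec:cell} is devoted to the minimality of linear functions. The three theorems are proved in section~\ref{sec:proofs}. Throughout the paper $|E|$ is the Lebesgue measure of $E$, and
\[
n:=1+\frac\gamma p,\qquad q:=\frac\gamma n=p-\frac pn,\qquad h(t):=t^{1/n},\qquad \Delta_zf(x):=f(x+z)-f(x).
\]

\section{The cell problem}\label{sec:cell}

For a linear function $\ell:\R^N\to\R$, and a bounded Borel function $f$ with compact support, we consider the absolutely convergent integral
\[
I(\ell,f):=\iint_{\R^N\times\R^N}\left(\one_{\{|\ell(z)+\Delta_zf(x)|>|z|^n\}}-\one_{\{|\ell(z)|>|z|^n\}}\right)|z|^{\gamma-N}\,dx\,dz .
\]

\begin{prop}[Minimality of linear functions]\label{prop:min}
For every $p>1$ there exists $\gamma_0(p)$ such that $I(\ell,f)\geq 0$ for all such $\ell$ and $f$, whenever $N\geq 3$ and $\gamma\geq\gamma_0(p)$.
\end{prop}

We now state the three tools needed for the proof. In this section $p>1$ is fixed, the constants $c,C>0$ depend only on $p$, and $n$ is large in terms of $p$. In particular $q-1-1/n\geq(p-1)/2$.

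Let $f:\R^3\to\R$ be a Borel function with compact support and \emph{finitely many values}. For a weight $w$ on $(0,+\infty)$ we set, with $z=h(t)\sigma$,
\begin{align*}
\A[w]&:=\int_0^\infty w(t)\,dt\int_{\s^2}d\sigma\int_{\R^3}\left(\one_{\{z_1+\Delta_zf>t\}}-\one_{\{z_1>t\}}\right)dx,\\
\D[w]&:=\int_0^\infty w(t)\,dt\int_{\s^2}d\sigma\int_{\R^3}\left((z_1+\Delta_zf-t)_+-(z_1-t)_+\right)dx .
\end{align*}
We measure the size of $f$ through
\[
\RR:=\sup_{|z|\leq 1}\int_{\R^3}\phi(\Delta_zf)\,dx,\qquad\text{where}\quad\phi(s):=\min\{s^2,|s|\}.
\]
Since $\phi(a+b)\leq 4\phi(a)+4\phi(b)$, the same supremum over $|z|\leq 8$ is at most $C\RR$.

\begin{prop}[Gain from convexity]\label{prop:gain}
If $w\geq0$, then $\D[w]\geq 0$. Moreover, $\D[\one_{(1/8,1/2)}]\geq c\RR$.
\end{prop}

\begin{prop}[A nonlinear multiplier estimate]\label{prop:mult}
Let $K:\R^3\times\R\to\R$ be a locally bounded Borel function with $K(z,\delta)=0$ for $|z|>2$. Assume that
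\[
m(\xi,\delta):=\int_{\R^3}K(z,\delta)e^{i\xi\cdot z}\,dz
\]
is smooth and that, for some $\ep>0$, $R\geq 1$, $\Lambda\geq 2$, and all $\xi\in\R^3$,
\begin{align}
|\partial_\delta^2m(\xi,\delta)|&\leq\ep\one_{[-R,R]}(\delta)&&\text{for }\delta\in\R,\label{M1}\\
|\partial_\delta^jm(\xi,\delta)|&\leq\ep\Lambda(1+|\xi|)^{j-2}&&\text{for }|\delta|\leq 4R\text{ and }0\leq j\leq 4.\label{M2}
\end{align}
Then, with $C_R$ depending only on $R$,
\[
\left|\iint\left(K(z,\Delta_zf(x))-K(z,0)\right)dx\,dz\right|\leq C_R\,\ep\,(\log\Lambda)^2\,\RR .
\]
\end{prop}

The weight that corresponds to $I$ is $t^{q-1}$, and we split it as follows. Let $\beta$ and $\vartheta$ be fixed smooth nondecreasing functions, with $\beta=0$ on $(-\infty,1]$, $\beta=1$ on $[2,+\infty)$, $\vartheta(t)=t$ on $[0,1]$, and $\vartheta(t)\leq\min\{t,2\}$. Let $M>2$ be defined by $(M/2)^{(p-1)/2}=5\cdot 2^p$. For $\tau,\tau_0\in(0,10^{-4}]$ we set
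\begin{gather*}
\omega_\tau(t):=t^{q-1}\left(\beta(2t/\tau)-\beta(t/\tau)\right),\qquad
\omega(t):=\beta(t/\tau_0)\,\vartheta(t)^{q-1}\left(1-\beta(t/M)\right),\\
\omega_\infty(t):=(t^{q-1}-\omega(t))\one_{\{t>1\}}.
\end{gather*}
These functions are nonnegative, and
\begin{equation}\label{split}
t^{q-1}=\sum_{j=0}^\infty\omega_{2^{-j}\tau_0}(t)+\omega(t)+\omega_\infty(t).
\end{equation}

\begin{prop}[Error terms]\label{prop:err}
There exists $C_1\geq 1$ such that, if $\tau_0\geq n^{-1/2}$, then
\begin{align}
|\A[\omega]-\D[\omega']|&\leq C\tau_0^{-C_1}n^{-1}(\log n)^2\,\RR,\label{err1}\\
|\A[\omega_\tau]|&\leq C\tau^{(p-1)/2}(\log(n/\tau))^2\,\RR.\label{err2}
\end{align}
\end{prop}

\subsection{Proof of Proposition~\ref{prop:gain}}

For $s\geq 0$ let $G(z,s):=\int(\Delta_zf-s)_+\,dx$. This function is subadditive:
\begin{equation}\label{subG}
G(z+z',s+s')\leq G(z,s)+G(z',s').
\end{equation}
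Since $\int\Delta_zf\,dx=0$, the inner integral in the definition of $\D$ is $G(z,t-z_1)$ if $z_1\leq t$, and $G(-z,z_1-t)$ otherwise. This proves the first statement.

For $t\in(1/8,1/2)$ and $|s|\leq 1/160$ we set
\[
Z(t,s,\varphi):=(t-s,\rho e^{i\varphi})\in\R\times\mathbb{C},\qquad\rho=\rho(t,s):=\sqrt{h(t)^2-(t-s)^2}\geq\frac12 .
\]
In these coordinates $d\sigma=ds\,d\varphi/h(t)$. Hence $\D[\one_{(1/8,1/2)}]\geq\int_0^{1/160}H(s)\,ds$, where
\[
H(s):=\int_{1/8}^{1/2}\int_0^{2\pi}\left\{G(Z(t,s,\varphi),s)+G(-Z(t,-s,\varphi),s)\right\}d\varphi\,dt .
\]
Let $y=(y_1,re^{i\varphi})$ with $|y|\leq 1/10$, and let $t\in(1/4,3/8)$. If we set $t':=t-2s-y_1/2$ and $\alpha:=\arccos(r/(2\rho(t,s)))$, then $t'\in(1/8,1/2)$ and
\[
y=Z(t,s,\varphi+\alpha)+Z(t,s,\varphi-\alpha)-Z(t',-s,\varphi)-Z(t',-s,\varphi+\pi).
\]
We apply (\ref{subG}) and integrate, first in $(\varphi,t)$ and then in $(y_1,r)$. We obtain
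\[
\int_{|y|\leq 1/10}G(y,4s)\,dy\leq CH(s).
\]
If $|z|\leq 1/20$, we write $z=y+(z-y)$ and average over $|y|\leq 1/20$, which gives $G(z,8s)\leq CH(s)$. By (\ref{subG}) again, $G(z,160s)\leq CH(s)$ whenever $|z|\leq 1$. Since $\phi(\delta)\leq 2\int_0^1(|\delta|-s)_+\,ds$, for these $z$ we conclude that
\[
\int\phi(\Delta_zf)\,dx\leq 2\int_0^1\left(G(z,s)+G(-z,s)\right)ds\leq C\int_0^{1/160}H(s)\,ds .
\]
This completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:mult}}

Let $T_\delta v(x):=\int K(z,\delta)v(x+z)\,dz$ be the operator with multiplier $m(\cdot,\delta)$, and let $T^{(j)}_\delta$ have multiplier $\partial_\delta^jm(\cdot,\delta)$. Unless otherwise indicated, norms and scalar products are those of $L^2(\R^3)$.

\parag{Localization}

Let $\eta_k=\eta_0(\cdot-k)$, with $k\in\Z^3$, be a smooth partition of unity with $\eta_k$ supported in the ball $B(k,2)$. Let $g_k:=(f-c_k)\one_{B(k,4)}$, where $c_k$ is a value of $f$ in $B(k,4)$ that minimizes $\int\phi(g_k)$. By comparison with the average over all values, $\sum_k\int\phi(g_k)\leq C\RR$.

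We fix $k$ and drop it from the notation. Let $\chi_a:=\one_{\{g>a\}}$ for $a>0$, and $\chi_a:=-\one_{\{g<a\}}$ for $a<0$, so that $\psi(g)-\psi(0)=\int\psi'(a)\chi_a\,da$ for every smooth $\psi$. Summing over the finitely many level sets of $g$, we find that
\begin{multline}\label{three}
\iint\eta(x)\left(K(z,\Delta_zf(x))-K(z,0)\right)dx\,dz=-\iint\langle\eta\chi_a,T''_{b-a}\chi_b\rangle\,da\,db\\
+\int\langle\eta,T'_b\chi_b\rangle\,db+\int\eta\left(m(0,-g)-m(0,0)\right)dx .
\end{multline}

Since $\widehat\eta\in L^1$, from (\ref{M1}) we get $\|(T_b'-T_0')^*\eta\|_\infty\leq C\ep\min\{|b|,R\}$. Hence, up to an error of size $C_R\,\ep\int\phi(g)$, the second line of (\ref{three}) is $\langle\Xi_k,g_k\rangle$, where
\[
\Xi_k:=(T_0')^*\eta_k-\partial_\delta m(0,0)\,\eta_k .
\]
The function $\Xi_k$ vanishes outside $B(k,4)$ and has zero integral, so that $\langle\Xi_k,g_k\rangle=\langle\Xi_k,f\rangle$. Moreover $\sum_k\Xi_k=0$, because $\sum_kT_\delta^*\eta_k=m(0,\delta)$. Thus these linear terms cancel when we sum over $k$.

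It remains to bound the double integral in the right-hand side of (\ref{three}). If $\max\{|a|,|b|\}>2R$, the integrand vanishes unless $|a-b|\leq R$, in which case $|a|,|b|>1$. This region contributes at most
\[
2R\ep\int_{|a|>1}\|\chi_a\|^2\,da\leq 2R\ep\int\phi(g).
\]
In the remaining square we can truncate $g$ at $\pm 2R$. Therefore, it is enough to prove that
\begin{equation}\label{bilinear}
\left|\iint\langle\eta\chi_a,T''_{b-a}\chi_b\rangle\,da\,db\right|\leq C\ep(\log\Lambda)^2\|g\|^2\qquad\text{if }|g|\leq 2R .
\end{equation}

\parag{Decomposition in frequency and amplitude}

For every integer $l\geq 0$, let $P_l$ be the projection onto the frequencies with $2^l\leq 1+|\xi|<2^{l+1}$. We claim that there exist measures $\mu_{l,0},\mu_{l,1},\mu_{l,2}$ on $[-2R,2R]$, with values in a finite dimensional subspace of the range of $P_l$, such that
\begin{equation}\label{repr}
P_l\left[\eta\left(\psi(g)-\psi(0)\right)\right]=\sum_{j=0}^2\int\psi^{(j)}\,d\mu_{l,j}\qquad\forall\psi\in C^2(\R),
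\end{equation}
and whose total variations satisfy
\begin{equation}\label{mu}
\sum_l\|\mu_{l,1}\|^2\leq C(\log\Lambda)^2\|g\|^2,\qquad
\sum_l\left(4^{-l}\|\mu_{l,0}\|^2+4^l\|\mu_{l,2}\|^2\right)\leq\frac{C}{\Lambda^2}\|g\|^2 .
\end{equation}

We can treat the positive and negative parts of $g$ separately, so we assume $g\geq 0$. We set
\[
r_l:=2^{-l}/\Lambda,\quad s_l:=2^{-l}\Lambda,\quad \tilde g_l:=\min\{g,r_l\},\quad E_{l,i}:=\{is_l<g\leq(i+1)s_l\}.
\]
The measures are defined by multiplying by $\eta$, and applying $P_l$ to, the identity
\begin{align*}
\psi(g)-\psi(0)={}&\psi'(0)\tilde g_l+\int_0^{r_l}\psi''(a)(\tilde g_l-a)_+\,da+\int_{r_l}^{s_l}\psi'(a)\chi_a\,da\\
&+\sum_{i\geq 1}\one_{E_{l,i}}\left\{\psi(is_l)-\psi(s_l)+\int_{is_l}^{(i+1)s_l}\psi'(a)\chi_a\,da\right\}.
\end{align*}
We estimate the four terms, starting from the last one.

\begin{itemize}
\item Let $S_l:=\sum_{i\geq1}|E_{l,i}|^{1/2}$. The last term contributes at most $2S_l$ to $\|\mu_{l,0}\|$, and $s_lS_l$ to $\|\mu_{l,1}\|$. By the Cauchy--Schwarz inequality,
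\[
\sum_l(s_lS_l)^2\leq C\sum_ls_l^2\sum_{i\geq1}i^{3/2}|E_{l,i}|\leq C\sum_l\int_{\{g>s_l\}}s_l^{1/2}g^{3/2}\leq C\|g\|^2 .
\]

\item The square of the contribution of the third term to $\|\mu_{l,1}\|$ is at most $2\log\Lambda\int_{r_l}^{s_l}a\,|\{g>a\}|\,da$. Each $a$ lies in at most $C\log\Lambda$ of the intervals $(r_l,s_l)$, and hence the sum over $l$ is at most $C(\log\Lambda)^2\|g\|^2$.

\item The second term gives $\sum_lr_l^{-2}\|\mu_{l,2}\|^2\leq\sum_lr_l^{-1}\int\tilde g_l^{\,3}\leq C\|g\|^2$.

\item For the first term we need $\sum_l\|P_l(\eta\tilde g_l)\|^2\leq C\|g\|^2$. We write $\tilde g_l=r_l\one_{\{g>r_l\}}+g\one_{\{g\leq r_l\}}$, and we note that $\sum_lr_l^2|\{g>r_l\}|\leq C\|g\|^2$. Moreover, as $r_l$ is decreasing, for every $v\in L^2$
\[
\Big|\sum_l\langle\eta g\one_{\{g\leq r_l\}},P_lv\rangle\Big|\leq\|g\|\cdot\Big\|\sup_L\Big|\sum_{l\leq L}P_lv\Big|\Big\|\leq C\|g\|\,\|v\|,
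\]
and we conclude by duality. The last step is the classical bound for lacunary partial sums. (Smooth frequency cutoffs are dominated by the Hardy--Littlewood maximal function, and they differ from the sharp ones by bounded multipliers whose supports have bounded overlap.)
\end{itemize}
This proves (\ref{mu}).

\parag{Conclusion}

Let $\nu_{l,j}$ be the measures obtained in the same way with $1$ in place of $\eta$. Using (\ref{repr}) in both variables, we see that the integral in (\ref{bilinear}) is
\[
-\sum_l\sum_{i,j=0}^2(-1)^i\iint\langle d\mu_{l,i}(a),T^{(i+j)}_{b-a}\,d\nu_{l,j}(b)\rangle .
\]
By (\ref{M1}), the terms with $i=j=1$ are bounded by $\ep\|\mu_{l,1}\|\|\nu_{l,1}\|$. By (\ref{M2}), the others are bounded by $C\ep\Lambda\cdot2^{l(i-1)}\|\mu_{l,i}\|\cdot2^{l(j-1)}\|\nu_{l,j}\|$. Here at least one index is different from $1$, so that the second estimate in (\ref{mu}) compensates the factor $\Lambda$. Now (\ref{bilinear}) follows from the Cauchy--Schwarz inequality in $l$. \qed

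\subsection{Proof of Proposition~\ref{prop:err}}

\parag{Fourier transforms on curved surfaces}

Let $L\geq 2$, and let $b$ be a smooth function supported in $B(0,2)\subseteq\R^3$. Let $\Psi$ be smooth in the $(1/L)$-neighborhood of the support of $b$, with $|\nabla\Psi|\geq 1/L$ and $D^2\Psi\geq\mathrm{Id}/L$ there. If $b$, $\nabla\Psi$, and their derivatives up to a suitable absolute order, are bounded by $L$, then
\begin{equation}\label{SP}
\Big|\int_{\{\Psi=\delta\}}b\,e^{i\xi\cdot z}\,d\mathcal{H}^2\Big|\leq\frac{L^C}{1+|\xi|},\qquad
\Big|\int_{\{\Psi<\delta\}}b\,e^{i\xi\cdot z}\,dz\Big|\leq\frac{L^C}{(1+|\xi|)^2}.
\end{equation}
The first estimate is the standard decay for nonvanishing Gaussian curvature~\cite[Chapter~VIII, \S3, Theorem~1]{Stein}. To see that the constant is polynomial in $L$, one splits the surface into $L^C$ patches of size $L^{-C}$. An affine map with distortion at most $L^C$ takes each patch to a small perturbation of a fixed piece of paraboloid, where the estimate is uniform. The second estimate follows from the first by two applications of the divergence theorem.

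Now let $\Psi(z):=|z|^n-z_1$, and let us consider a kernel $b(z,\delta)\one_{\{\Psi(z)<\delta\}}$. For every smooth $\varphi$ with compact support in $\{z\neq 0:\nabla\Psi\neq0\}$ it holds that
\[
\frac{d}{d\delta}\int_{\{\Psi<\delta\}}\varphi\,dz=\int_{\{\Psi<\delta\}}\operatorname{div}\Big(\varphi\frac{\nabla\Psi}{|\nabla\Psi|^2}\Big)dz .
\]
Hence $\partial_\delta^jm$ is an integral of the second type in (\ref{SP}), whose amplitude is a polynomial of degree at most $j$ in $\xi$. If the bounds above hold for four more derivatives, including those of $b$ with respect to $\delta$, we deduce that
\begin{equation}\label{crude}
|\partial_\delta^jm(\xi,\delta)|\leq L^C(1+|\xi|)^{j-2}\qquad\text{for }0\leq j\leq 4 .
\end{equation}
The same is true for a kernel $b(z,\delta)\one_{\{\Psi(z)<0\}}$. We point out that, in the region $\tau/4\leq|z|^n\leq 4M$, we have $D^2\Psi\geq c\tau\,\mathrm{Id}$, and the relevant derivatives of $\Psi$ are at most $(n/\tau)^C$.

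\parag{Proof of (\ref{err1})}

With $t=|z|^n$ we have $dt\,d\sigma=n|z|^{n-3}dz$. Hence $\A[\omega]-\D[\omega']$ is the integral in Proposition~\ref{prop:mult} for
\[
K(z,\delta):=n|z|^{n-3}\left\{\omega(t)-\omega'(t)(z_1+\delta-t)\right\}\one_{\{\Psi(z)<\delta\}} .
\]
This kernel is affine in $\delta$ on each of the half-lines $|\delta|>R:=2M+2$. For $t\in[\tau_0/2,4M]$ we have
\begin{equation}\label{h}
\tfrac{9}{10}\leq h(t)\leq\tfrac{11}{10},\qquad|h^{(k)}(t)|\leq C_k\,\tau_0^{-k}/n\quad(k\geq1),
\end{equation}
and in particular $h'\leq Cn^{-1/2}$. In the same region $|\nabla\Psi|\geq nt/|z|-1\geq 1$, so that (\ref{crude}) holds for $|\delta|\leq 4R$ with $L=n^C$.

In order to check (\ref{M1}), let $t_*(\sigma,\delta)$ be the solution of $t-h(t)\sigma_1=\delta$ in $[\tau_0/2,4M]$. It is unique, and the directions for which it does not exist give no contribution to $\partial_\delta^2m$. Let $\Theta:=(1-h'(t)\sigma_1)^{-1}$ and $E:=e^{ih(t)\xi\cdot\sigma}$. Since $\partial_\delta t_*=\Theta$, we obtain that
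\begin{align*}
\partial_\delta^2m&=\int_{\s^2}\Theta\left\{\partial_t(\omega\Theta E)-\omega'E\right\}\Big|_{t=t_*}d\sigma\\
&=\int_{\s^2}\Theta\left\{\omega'(\Theta-1)+\omega\,\partial_t\Theta+i\omega\Theta h'\,\xi\cdot\sigma\right\}E\,\Big|_{t=t_*}d\sigma .
\end{align*}
The points $z=h(t_*)\sigma$ describe the zero set of $\Phi(z):=|z|^2-h(z_1+\delta)^2$. On this surface $t_*=z_1+\delta$ and $d\sigma=|z|^{-3}(z\cdot\nabla\Phi/|\nabla\Phi|)\,d\mathcal{H}^2$. By (\ref{h}) and the concavity of $h^2$, the function $\Phi$ satisfies the assumptions for (\ref{SP}) with $L=\tau_0^{-C}$, uniformly in $n$ and $\delta$.

Each of the three terms in braces contains a derivative of $h$ as a factor. Thus the amplitude is affine in $\xi$, and its coefficients are $O(\tau_0^{-C}/n)$ together with their derivatives. The first estimate in (\ref{SP}) compensates the factor $\xi$, and gives (\ref{M1}) with $\ep=C\tau_0^{-C_1}/n$. Then (\ref{crude}) gives (\ref{M2}) with $\Lambda=n^C$, and (\ref{err1}) follows.

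\parag{Proof of (\ref{err2})}

The weight $\omega_\tau$ is supported in $[\tau/2,2\tau]$, where $h(t)$ is comparable with $h_\tau:=\tau^{1/n}\geq 100\tau$. Let
\[
\ep_\tau:=\tau^{q-1}/h_\tau\leq\tau^{(p-1)/2},\qquad\zeta(s):=1-\beta(|s|).
\]
The kernel of $\A[\omega_\tau]$ is
\[
K_0(z,\delta):=n|z|^{n-3}\omega_\tau(|z|^n)\left(\one_{\{\Psi(z)<\delta\}}-\one_{\{\Psi(z)<0\}}\right),
\]
and we set $K:=\zeta(\delta/\tau)K_0$. The difference $K_0-K$ vanishes unless $|\delta|\geq\max\{\tau,|z_1-t|\}$. By Chebyshev's inequality, its contribution is at most
\[
C\RR\int\omega_\tau(t)\int_{\R}\frac{ds}{h_\tau\max\{\tau,|s|\}^2}\,dt\leq C\ep_\tau\RR .
\]

The kernel $K$ vanishes unless $|\delta|\leq 2\tau$ and $|z_1|\leq 4\tau$, and hence it is unchanged if we multiply it by $\zeta(z_1/(4\tau))$. Near the support of the resulting amplitude we have $|(z_2,z_3)|\geq|z|/2$, and therefore $|\nabla\Psi|\geq c\tau$. Thus (\ref{crude}) holds with $L=(n/\tau)^C$. It remains to prove (\ref{M1}) with $R=1$ and $\ep=C\ep_\tau$, because then (\ref{M2}) holds with $\Lambda=(n/\tau)^C$.

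Let $m_0$ be the multiplier of $K_0$, let $|\delta|\leq 2\tau$, and let $\xi=(\xi_1,\xi')$. The radius $\rho(t):=(h(t)^2-(t-\delta)^2)^{1/2}$ is comparable with $h_\tau$, and $|\rho'|\leq Ch_\tau/\tau$. In terms of the Bessel function $J_0$ we have
\[
\partial_\delta m_0=2\pi\int\frac{\omega_\tau}{h}\,J_0(|\xi'|\rho)\,e^{i\xi_1(t-\delta)}\,dt .
\]
Hence $|\partial_\delta m_0|\leq C\tau\ep_\tau$ and $|m_0|\leq C\tau^2\ep_\tau$. This takes care of the terms of $\partial_\delta^2m$ in which $\zeta$ is differentiated. Differentiating once more, with $t-\delta$ as the integration variable, we find
\[
\partial_\delta^2m_0=2\pi\int\left\{\Big(\frac{\omega_\tau}{h}\Big)'J_0(|\xi'|\rho)+\frac{\omega_\tau h'}{\rho}|\xi'|J_0'(|\xi'|\rho)\right\}e^{i\xi_1(t-\delta)}\,dt .
\]
The first term contributes at most $C\ep_\tau$, and so does the second if $|\xi'|h_\tau\leq 1$.

If $|\xi'|h_\tau>1$, we write $J_0'(r)=\operatorname{Re}(a(r)e^{ir})$, with $|a(r)|+r|a'(r)|\leq Cr^{-1/2}$ for $r\geq 1/4$. The second term becomes a sum of two oscillatory integrals with phases $\xi_1t\pm|\xi'|\rho(t)$. Their amplitudes have supremum and total variation at most $C\tau^{q-2}n^{-1}(|\xi'|/h_\tau)^{1/2}$. Moreover,
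\[
\rho\rho''=\tfrac12(h^2)''-1-(\rho')^2\leq-\frac{c\,h_\tau^2}{n\tau^2}.
\]
By van der Corput's lemma~\cite[Chapter~VIII, \S1.2]{Stein}, these integrals are at most
\[
C\,\frac{\tau^{q-2}}{n}\Big(\frac{|\xi'|}{h_\tau}\Big)^{1/2}\Big(\frac{n\tau^2}{|\xi'|h_\tau}\Big)^{1/2}\leq C\ep_\tau .
\]
This proves (\ref{M1}), and hence (\ref{err2}). \qed

\subsection{Proof of Proposition~\ref{prop:min}}

\parag{The model case}

Let $N=3$ and $\ell(x)=x_1$, and let $f$ take finitely many values. By polar coordinates and the symmetry $(x,z)\mapsto(x+z,-z)$, we have $I(\ell,f)=(2/n)\A[t^{q-1}]$.

For $t>1$ and $0<r<t$ let
\[
V(r,t):=\int_{\s^2}|\{x:r\sigma_1+\Delta_{r\sigma}f(x)>t\}|\,d\sigma,\qquad X:=\int_{M/2}^\infty V(h(t),t)\,dt .
\]
By the choice of $M$ we have $\omega_\infty\geq 4\cdot2^p$ on $(M/2,+\infty)$, so that
\[
\A[\omega_\infty]=\int_1^\infty\omega_\infty(t)V(h(t),t)\,dt\geq4\cdot2^pX .
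\]
Every vector of length $r\leq 2$ is the sum of two vectors of length $h(t)>1$. Averaging over rotations we get $V(r,2t)\leq 2V(h(t),t)$. The weight $w(t):=\beta'(t/M)/M$ is a probability density on $[M,2M]$, and therefore
\[
\D[w]=\int w(t)\int_t^\infty V(h(t),s)\,ds\,dt\leq 4X .
\]
Since $\omega'\geq c\one_{(1/8,1/2)}-2^pw$, Proposition~\ref{prop:gain} implies that $\D[\omega']+\A[\omega_\infty]\geq c\RR$.

Now we choose $\tau_0:=n^{-1/(2C_1)}$. From (\ref{split}) and Proposition~\ref{prop:err} we obtain that
\[
\A[t^{q-1}]\geq\left\{c-C\left(n^{-1/2}+\tau_0^{(p-1)/2}\right)(\log n)^2\right\}\RR .
\]
The right-hand side is nonnegative when $\gamma$ exceeds a threshold $\gamma_0(p)$.

\parag{The general case}

Let again $N=3$. Rotations and dilations reduce every $\ell\neq 0$ to $x_1$, and the case $\ell=0$ is trivial. A general $f$ is a uniform limit of functions with finitely many values and uniformly bounded supports. By Fatou's lemma, this proves that $I(\ell,f)\geq 0$ with $\geq$ instead of $>$ in the first indicator function. We apply this weaker statement to $(\mu\ell,\mu f)$ and let $\mu\to1^-$. By dominated convergence, $I(\ell,f)\geq 0$.

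If $N>3$, the measure $|z|^{\gamma-N}dz$ is a positive multiple of the average, over all three-dimensional subspaces $\Pi$, of the measures $|z|^{\gamma-3}d\mathcal{H}^3$ on $\Pi$. Hence $I(\ell,f)$ is a positive multiple of the average of
\[
\int_{\Pi^\perp}I\left(\ell|_\Pi,f(y+\cdot)|_\Pi\right)dy ,
\]
which is nonnegative. \qed

\section{Proof of the main results}\label{sec:proofs}

From now on we write $F_\lambda$ for $\Fgpl$, and we set $Q:=(-1/2,1/2)^N$. If $v(y)=u(x_0+ry)/(ar)$ with $a,r>0$, then
\begin{equation}\label{scaling}
F_\lambda(u,x_0+rU)=a^pr^NF_{\lambda r^{\gamma/p}/a}(v,U).
\end{equation}

As in~\cite{Nguyen,L1}, we need to modify functions near the boundary. We do this by truncation. Let $w_-\leq w_+$ be $L$-Lipschitz functions, and let $v:=\min\{\max\{u,w_-\},w_+\}$. Then
\[
|v(y)-v(x)|\leq\max\{|u(y)-u(x)|,L|y-x|\}.
\]
Thus a pair that is visible for $v$, but not for $u$, satisfies $\lambda|y-x|^{\gamma/p}<L$ and has an endpoint in $\{u\neq v\}$. It follows that
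\begin{equation}\label{trunc}
F_\lambda(v,U)\leq F_\lambda(u,U)+C(N,\gamma)\,L^p\,|\{x\in U:u(x)\neq v(x)\}| .
\end{equation}
The next reduction follows the blow-up method of~\cite{FM}.

\begin{prop}[Reduction to the cell problem]\label{prop:loc}
Let $p>1$ and $c_0>0$. Assume that $\liminf_jF_{\lambda_j}(x_1+f_j,Q)\geq c_0$ whenever $\lambda_j\to+\infty$, and the functions $f_j$ are uniformly bounded and vanish outside a fixed compact subset of $Q$.

Then $C_{N,p}\,\kappa(N,\gamma,p)\geq c_0$.
\end{prop}

\begin{proof}
First let $u_j\to x_1$ in $L^1(Q)$. Given a closed cube $Q'\subseteq Q$, we apply (\ref{trunc}) with $w_\pm(x):=x_1\pm\operatorname{dist}(x,\R^N\setminus Q')$. The set where $u_j$ is modified has measure at most $|Q\setminus Q'|+o(1)$. As $Q'$ is arbitrary, $\liminf_jF_{\lambda_j}(u_j,Q)\geq c_0$.

Now let $u_j\to u$ in $L^1_\loc(\Omega)$, with $F_{\lambda_j}(u_j,\Omega)$ bounded. By (\ref{est:GP}), $\nabla u\in L^p(\Omega)$. The set function $G(U):=\liminf_jF_{\lambda_j}(u_j,U)$ is monotone, and superadditive on disjoint open sets.

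Let $x_0$ be a Lebesgue point of $|\nabla u|^p$ at which $u$ is differentiable in the $L^1$ sense, with $\nabla u(x_0)\neq 0$. Let $Q_r$ be a cube of side $r$ centered at $x_0$, with an edge parallel to $\nabla u(x_0)$. The first step, (\ref{scaling}), and a diagonal argument give $\liminf_{r\to0}r^{-N}G(Q_r)\geq c_0|\nabla u(x_0)|^p$. Hence, for every $c'<c_0$, we have $G(Q_r)\geq c'\int_{Q_r}|\nabla u|^p$ for all small $r$. By Vitali's theorem, countably many disjoint cubes with this property cover almost all of $\{\nabla u\neq 0\}$. Therefore $G(\Omega)\geq c'F_p(u,\Omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $f_j$ be as in Proposition~\ref{prop:loc}, extended by zero to $\R^N$. The lengths of the pairs that are visible for $\ell(x)=x_1$, or for $\ell+f_j$, tend to zero uniformly. Hence, for large $j$, Proposition~\ref{prop:min} gives
\[
F_{\lambda_j}(\ell+f_j,Q)-F_{\lambda_j}(\ell,Q)=\lambda_j^p\,I(\ell/\lambda_j,f_j/\lambda_j)\geq 0 .
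\]
Since $F_{\lambda_j}(\ell,Q)\to C_{N,p}/\gamma$, we conclude by Proposition~\ref{prop:loc}. \qed

\subsection{Proof of Theorem~\ref{thm:gap}}

Let $U:\R\to\R$ be such that $U(s)-\alpha s$ is bounded and periodic for some $\alpha>0$, and let $\langle\cdot\rangle$ denote the mean value in $s$. The functions $\lambda^{-p/\gamma}U(\lambda^{p/\gamma}x_1)$ converge uniformly to $\alpha x_1$. From (\ref{defn:kappa}) in $Q$, and (\ref{scaling}), we deduce that
\begin{equation}\label{periodic}
C_{N,p}\,\kappa\,\alpha^p\leq\mathcal{E}(U):=\Big\langle\int_{\R^N}\one_{\{|U(s+z_1)-U(s)|>|z|^n\}}|z|^{\gamma-N}\,dz\Big\rangle .
\end{equation}

\parag{Second variation}

We take $U(s):=s+\ep\sin(ks)$, with $k>0$ fixed and $\ep$ small, and we set $\theta:=\gamma/p$. For a direction $\sigma$ with $\sigma_1>0$ we write $z=\sigma_1^{1/\theta}v\sigma$ and $b:=\sigma_1^{1+1/\theta}$. The inequality in the indicator function becomes
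\[
v^\theta<1+\ep W(s,v),\qquad\text{where}\quad W(s,v):=\frac{\sin(ks+kbv)-\sin(ks)}{bv}.
\]
The function $W$ and its derivatives are bounded uniformly in $b\in(0,1]$. Hence for small $\ep$ the solutions $v>0$ form an interval $(0,v_\ep)$, with $v_\ep=1+\ep W(s,1)/\theta+O(\ep^2)$. The direction $\sigma$ contributes $\sigma_1^pv_\ep^\gamma/\gamma$, and
\[
v_\ep^\gamma=(1+\ep W(s,v_\ep))^p=1+\ep pW+\frac{\ep^2p}{2\theta}\left\{\partial_v(W^2)+\theta(p-1)W^2\right\}+O(\ep^3),
\]
where the right-hand side is computed at $v=1$. We have $\langle W\rangle=0$ and $\langle W^2\rangle=(1-\cos(kbv))/(bv)^2$, and opposite directions have the same mean contribution. Setting $a_0:=\gamma-\theta-2$, we obtain that
\begin{gather*}
\mathcal{E}(U)=\frac{C_{N,p}}{\gamma}+\frac{\ep^2}{\theta^2}S(k)+O(\ep^3),\\
S(k):=\int_{\{\sigma_1>0\}}\frac{\sigma_1^p}{b^2}\left\{kb\sin(kb)+a_0(1-\cos(kb))\right\}d\sigma .
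\end{gather*}
It is enough to find $k$ with $S(k)<0$.

\parag{Choice of the frequency}

If $N=1$, then $b=1$, and every large $k$ with $\sin k=-1$ works. If $N\geq 2$, then up to a positive factor
\[
S(k)=\int_0^1\left\{kb\sin(kb)+a_0(1-\cos(kb))\right\}b^{a_0/n-1}(1-b^{2\theta/n})^{(N-3)/2}\,db .
\]

Assume that $\gamma<2p/(p-1)$, so that $-2<a_0/n<0$. Let $\overline S(T)$ be the average of $S(k)$ with respect to $T^{-1}e^{-k/T}dk$. The average of the term in braces is $Tb\,w'(Tb)+a_0w(Tb)$, where $w(r):=r^2/(1+r^2)$. The range $b>1/2$ gives a bounded contribution. In the range $b<1/2$ we set $r=Tb$ and use dominated convergence. We find that
\[
\lim_{T\to+\infty}T^{a_0/n}\,\overline S(T)=\int_0^\infty(rw'+a_0w)\,r^{a_0/n-1}dr=a_0\Big(1-\frac1n\Big)\int_0^\infty w\,r^{a_0/n-1}dr<0 ,
\]
and hence $S(k)<0$ for some $k$.

There remains the case where $N=2$ and $a_0\geq 0$. Here the term with $1-\cos(kb)$ is bounded with respect to $k$. Moreover, $b^{a_0/n}(1-b^{2\theta/n})^{-1/2}$ is the sum of $c'(1-b)^{-1/2}$, for some $c'>0$, and a function of bounded variation in $(0,1)$. Therefore
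\[
S(k)=c'\sqrt{\pi k}\,\sin(k-\pi/4)+O(1),
\]
which takes negative values. \qed

\subsection{Proof of Theorem~\ref{thm:order}}

The upper bounds in (\ref{ord1}) and (\ref{ord2}) were recalled in the introduction. Thanks to (\ref{est:GP}) and $\kappa\leq1/\gamma$, in the proofs of (\ref{ord1}) and (\ref{ord3}) we can assume that $n$ is large. The slicing argument of~\cite[Section~3.2]{GP} shows that $\kappa(N,\gamma,p)\geq\kappa(1,\gamma,p)$, so it is enough to prove (\ref{ord1}) for $N=1$.

\parag{Estimate from below in (\ref{ord2})}

We halve distances, as in~\cite{GP}, but we also use pairs of steps that are not collinear. Let $U\Subset\Omega$ be open, and let $3r_0<\operatorname{dist}(U,\R^N\setminus\Omega)$. Let $r_k:=2^{-k}r_0$ and $t_k:=\lambda r_k^n$, and let $U_k$ be the $(r_0-r_k)$-neighborhood of $U$, with $U_0=U$. We set
\[
W_k:=\frac1{r_k}\int_{\s^{N-1}}\int_{U_k}\min\{|\Delta_{r_k\sigma}u_\lambda|,2t_k\}\,dx\,d\sigma ,
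\]
so that $W_k\to0$ as $k\to+\infty$. With $r(t):=h(t/\lambda)$ we have $nF_\lambda(u_\lambda,\Omega)=\int_0^\infty V(t)\,dt/r(t)$, where
\[
V(t):=\int_{\s^{N-1}}|\{x\in\Omega\cap(\Omega-r(t)\sigma):|\Delta_{r(t)\sigma}u_\lambda(x)|>t\}|\,d\sigma .
\]

If we lower the truncation level in $W_k$ to $2t_{k+1}$, and split each step in two halves, we obtain at most $W_{k+1}$. For $t\in[t_{k+1},t_k]$ we have $r_k/2\leq r(t)\leq r_k$. Since $N\geq 2$, a vector of length $r_k$ is the sum of two vectors of length $r(t)$, and averaging over rotations gives
\[
\int_{\s^{N-1}}|\{x\in U_k:|\Delta_{r_k\sigma}u_\lambda(x)|>2t\}|\,d\sigma\leq 2V(t).
\]
Hence $W_k\leq W_{k+1}+4\int_{t_{k+1}}^{t_k}V(t)\,dt/r(t)$, and summing over $k$ we get $W_0\leq 4nF_\lambda(u_\lambda,\Omega)$. By Fatou's lemma,
\[
\frac1{r_0}\int_{\s^{N-1}}\int_U|\Delta_{r_0\sigma}u|\,dx\,d\sigma\leq 4(\gamma+1)\liminf_{\lambda\to+\infty}F_\lambda(u_\lambda,\Omega).
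\]
As $r_0\to0$, the liminf of the left-hand side is at least $C_{N,1}|Du|(U)$. Since $U$ is arbitrary, this proves (\ref{ord2}).

\parag{A preliminary estimate in dimension one}

Let $v:\R\to\R$ be bounded and measurable. Assume that $v$ is constant on each side of an interval of length $L$, and that $J:=v(+\infty)-v(-\infty)>0$. Let $F:=F_{\gamma,p,1}(v,\R)$, and let
\[
V(r,t):=|\{x:|\Delta_rv(x)|>t\}|,\qquad\mu(t):=\frac1t\int_{t/2}^tV(h(s),s)\,ds .
\]
The function $V$ is even in $r$, nonincreasing in $t$, and subadditive as in (\ref{subG}). Moreover,
\begin{equation}\label{muF}
\int_0^\infty t^{q-1}\mu(t)\,dt\leq C_p\int_0^\infty t^{q-1}V(h(t),t)\,dt=C_p\frac n2F .
\end{equation}

The interval $[h(t/2),h(t)]$ has length between $h(t)/(2n)$ and $h(t)/n$, and the mean of $V(\cdot,t)$ on it is at most $C\mu(t)$. If $|\delta|\leq h(t)/(4n)$, we write $\delta$ as a difference of two of its points, and by averaging we get $V(\delta,2t)\leq C\mu(t)$. Adding steps of this kind we deduce that, for every integer $j\geq1$,
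\begin{equation}\label{star}
V(r,17jt)\leq Cj\mu(t)\qquad\text{if }\min\{|r|,|r-h(t)|\}\leq jh(t)/n .
\end{equation}

\parag{Estimate from below in (\ref{ord1})}

Let $t_0$ and $r=h(t_0)$ be defined by $t_0/r=J/(136L)$, and assume that $r\leq L$. By (\ref{star}), $V(r,17j2^jt_0)\leq Cj\mu(t)$ for every $j\geq 1$ and every $t\in[2^{j-1}t_0,2^jt_0]$. Since $V(r,\cdot)\leq 2L$, we obtain that
\[
Jr\leq\int_0^\infty V(r,s)\,ds\leq 68Lt_0+C\int_{t_0}^\infty\left(\log(2t/t_0)\right)^2\mu(t)\,dt\leq\frac{Jr}2+C_p\,t_0^{1-q}\,nF .
\]
In the last step we used (\ref{muF}) and $q-1\geq(p-1)/2$. As $t_0^q=(t_0/r)^p$, this means that $nF\geq c_pJ^p/L^{p-1}$.

Now let $f_j$ be as in Proposition~\ref{prop:loc}. We extend $x+f_j$ by the constants $\pm1/2$ outside $Q$, which changes its energy by $o(1)$, and we divide by $\lambda_j$. The previous estimate applies for large $j$, with $L=1$ and $J=1/\lambda_j$. It gives $\liminf_jF_{\lambda_j}(x+f_j,Q)\geq c_p/n$, and (\ref{ord1}) follows.

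\parag{Estimate from below in (\ref{ord3})}

Let $p=1$ and $\nu:=\lceil n\rceil$. For $k\in\Z$ we set $r_k:=(1+1/\nu)^k$, $\delta_k:=r_k/\nu$, and $t_k:=r_k^n$, so that $3/2\leq t_{k+1}/t_k\leq 3$. Let
\[
\mu_k:=\sup\left\{V(r,t_k/2):r\in[0,2\delta_k]\cup[r_k,r_{k+1}]\right\}.
\]
By (\ref{star}) with $j=30$, we have $\mu_k\leq C\mu(t)$ for every $t\in[2^{-12}t_k,2^{-11}t_k]$. Since now $t^{q-1}=1/h(t)$, from (\ref{muF}) we get
\begin{equation}\label{sumk}
\sum_{k\in\Z}\frac{t_k\mu_k}{r_k}\leq CnF .
\end{equation}

Let $[s]_k$ be the truncation of $s$ at $\pm t_k$, let $\varphi_k(r):=\int[\Delta_rv]_k\,dx$, and let $W_k:=\varphi_k(r_k)/r_k$. Then $W_k=J$ for large $k$, and $W_k\to0$ as $k\to-\infty$. We write
\begin{multline*}
r_{k+1}(W_{k+1}-W_k)=\left\{\varphi_{k+1}(r_{k+1})-\varphi_k(r_{k+1})\right\}\\
+\left\{\varphi_k(r_k+\delta_k)-\varphi_k(r_k)-\varphi_k(\delta_k)\right\}+\left\{\varphi_k(\delta_k)-\varphi_k(r_k)/\nu\right\}.
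\end{multline*}
The first two terms are at most $Ct_k\mu_k$ in absolute value, because untruncated increments are additive. The third one is
\[
\frac1\nu\int_\R\Big\{\sum_{i=0}^{\nu-1}[\Delta_{\delta_k}v(x+i\delta_k)]_k-[\Delta_{r_k}v(x)]_k\Big\}dx .
\]
Here the integrand vanishes unless some truncation is active, which happens in a set of measure at most $2\nu\mu_k$. Hence this term is bounded in absolute value by
\[
2t_k\mu_k+\int_0^{t_k}\min\{2\nu\mu_k,V(\delta_k,s)\}\,ds\leq4t_k\mu_k+\int_{t_k/\nu}^{t_k}V(\delta_k,s)\,ds\leq C\sum_{i}t_i\mu_i ,
\]
where the sum is over $k-C\log n\leq i\leq k$. We used that $\delta_k\leq2\delta_i$ for these indices. Dividing by $r_{k+1}$ and summing over $k$, from (\ref{sumk}) we conclude that
\begin{equation}\label{log}
J\leq C\,n\log n\cdot F .
\end{equation}

Finally, let $u_j\to u$ in $L^1_\loc(\Omega)$ with bounded energies $F_{\lambda_j}(u_j,\Omega)$, so that $Du$ is a finite measure by (\ref{est:GP}). Let $[a,b]\subseteq\Omega$ have continuity points of $u$ as endpoints, with $u(a)<A<B<u(b)$ (the decreasing case is symmetric). Let $\eta>0$ be such that $u<A$ in $(a,a+2\eta)$ and $u>B$ in $(b-2\eta,b)$.

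We truncate $u_j$ first between $A$ and $B$, and then between $w_-$ and $w_+$. Here $w_+$ grows linearly from $A$ to $B$ in $[a+\eta,a+2\eta]$, $w_-$ does the same in $[b-2\eta,b-\eta]$, and both are constant on either side of these intervals. By (\ref{trunc}), the energy in $(a,b)$ increases at most by $o(1)$. For large $j$, the extension by constants creates no visible pairs. Dividing by $\lambda_j$ and applying (\ref{log}), we find that
\[
\liminf_{j\to+\infty}F_{\lambda_j}(u_j,(a,b))\geq\frac{c\,(B-A)}{n\log n}.
\]
We conclude by letting $A\to u(a)$ and $B\to u(b)$, and summing over disjoint intervals.

\parag{Estimate from above in (\ref{ord3})}

We apply (\ref{periodic}) to the sawtooth function
\[
U(s):=Ss-\lfloor s\rfloor,\qquad S:=n^{1/n},
\]
whose mean slope is $S-1\geq(\log n)/n$. For $r\geq1$ we have $|\Delta_rU|\leq2r$, so that only distances $r<2^{1/\gamma}$ matter. For these distances $\Delta_rU=Sr-1$, except in a fraction $|r-1|$ of each period. Moreover, if $r\geq1/S$, then by convexity
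\[
r^n\geq nS^{1-n}(r-1/S)=Sr-1\geq 0 .
\]
It follows that
\[
\mathcal{E}(U)\leq2\int_0^{1/S}r^{\gamma-1}\,dr+2\int_0^{2^{1/\gamma}}|r-1|\,r^{\gamma-1}\,dr\leq\frac{C}{n^2}.
\]
Hence $\kappa(1,\gamma,1)\leq C/(n\log n)$, which completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AGMP} C.~Antonucci, M.~Gobbino, M.~Migliorini, N.~Picenni. Optimal constants for a nonlocal approximation of Sobolev norms and total variation. \emph{Anal. PDE} \textbf{13} (2020), no.~2.

\bibitem{BSVY} H.~Brezis, A.~Seeger, J.~Van Schaftingen, P.-L.~Yung. Families of functionals representing Sobolev norms. \emph{Anal. PDE} \textbf{17} (2024).

\bibitem{BVY} H.~Brezis, J.~Van Schaftingen, P.-L.~Yung. A surprising formula for Sobolev norms. \emph{Proc. Natl. Acad. Sci. USA} \textbf{118} (2021).

\bibitem{FM} I.~Fonseca, S.~M\"uller. Quasi-convex integrands and lower semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} \textbf{23} (1992).

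\bibitem{GP} M.~Gobbino, N.~Picenni. Gamma-liminf estimate for a class of non-local approximations of Sobolev and BV norms. \emph{J. Funct. Anal.} \textbf{289} (2025), 111106; arXiv:2311.05560.

\bibitem{LL} P.~Lahti, Z.~Li. Non-local functionals, total variation, and Gamma-convergence with respect to area-strict convergence. arXiv:2502.06613.

\bibitem{L1} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. $\Gamma$-convergence of weak-type nonlocal functionals on bounded domains. arXiv:2608.18414.

\bibitem{L2} X.~Lin, D.~Yang, S.~Yang, W.~Yuan, Y.~Zhang. Gamma-convergence of weak-type nonlocal functionals. arXiv:2610.07001.

\bibitem{Nguyen} H.-M.~Nguyen. $\Gamma$-convergence, Sobolev norms, and BV functions. \emph{Duke Math. J.} \textbf{157} (2011).

\bibitem{P24} N.~Picenni. New estimates for a class of non-local approximations of the total variation. \emph{J. Funct. Anal.} \textbf{287} (2024), 110419.

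\bibitem{P26} N.~Picenni. Lower bounds and Poincar\'e inequality for the Brezis--Seeger--Van Schaftingen--Yung functionals. arXiv:2610.05929.

\bibitem{Stein} E.~M.~Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\end{thebibliography}

\end{document}
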